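\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\cK}{\mathcal K_0^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\bd}{\partial}
\newcommand{\ko}{\kappa_0}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\concave}{\operatorname{Conc}(0,\infty)}
\newcommand{\convex}{\operatorname{Conv}(0,\infty)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{\sc General Affine Surface Areas\\ via Pairs of Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Ludwig's theorem that $L_\psi$~affine surface areas are lower semicontinuous, $\sln$ invariant valuations. It rests on a formula that expresses them through volumes of parts of a convex body and of its polar. The same formula yields the upper semicontinuity and the polar duality of $L_\phi$~affine surface areas.
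\end{abstract}

Semicontinuity is the least obvious of the basic properties of affine surface areas. These functionals integrate a function of the Gaussian curvature, and convergence of convex bodies does not imply convergence of their curvatures. For Blaschke's classical notion and its $L_p$ analogues with $p>1$, upper semicontinuity was established by Lutwak \cite{Lutwak91,Lutwak96}. Ludwig and Reitzner \cite{LR} found the larger family of upper semicontinuous $L_\phi$~affine surface areas, and Ludwig \cite{Ludwig10} added two lower semicontinuous families. The aim of this note is to derive the basic properties of all three families from one elementary formula.

Let $n\ge2$, and write $\cK$ for the set of convex bodies in $\R^n$ having the origin as an interior point, equipped with the Hausdorff metric. For $K\in\cK$, denote by $|K|$ the volume, by $K^*$ the polar body, and by $u_K(x)$ and $\kappa(K,x)$ the outer unit normal and the Gaussian curvature at $x\in\bd K$. The last two exist almost everywhere with respect to $(n-1)$-dimensional Hausdorff measure $\cH$. Put
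$$
\ko(K,x)=\frac{\kappa(K,x)}{(x\cdot u_K(x))^{n+1}},\qquad d\mu_K(x)=x\cdot u_K(x)\,d\cH(x).
$$
The class $\convex$ consists of the convex functions $\psi:(0,\infty)\to(0,\infty)$ that tend to $\infty$ at $0$ and to $0$ at $\infty$, with the convention $\psi(0)=\infty$. The $L_\psi$~affine surface area is
\begin{equation}\label{def}
\Omega_\psi(K)=\int_{\bd K}\psi(\ko(K,x))\,d\mu_K(x).
\end{equation}
A functional $\Phi$ on $\cK$ is called a valuation if $\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)$ whenever $K,L,K\cup L\in\cK$. The main result to be proved is Theorem~6 of \cite{Ludwig10}.

\begin{theorem}[Ludwig]\label{main}
For every $\psi\in\convex$, the functional $\Omega_\psi$ is a lower semicontinuous, $\sln$ invariant valuation on $\cK$. It takes values in $(0,\infty]$ and is infinite on polytopes.
\end{theorem}

\noindent
Polarity transfers this to Ludwig's second family \cite[Theorem 9]{Ludwig10}.

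\begin{corollary}\label{star}
The conclusions of Theorem \ref{main} also hold for $K\mapsto\Omega_\psi(K^*)$.
\end{corollary}

The proof of lower semicontinuity in \cite{Ludwig10} follows the method of \cite{Ludwig01}. The singular part of a curvature measure is removed, Lusin's theorem is applied, the resulting pieces are subdivided by level sets of $\ko$, and Jensen's inequality is used on each piece. Ba\^eta and Ludwig \cite{BL} have recently extended this method to function spaces. Alternatively, since $\Omega_\psi$ is an $f$-divergence (Werner \cite{Werner}), one can combine the weak continuity of curvature measures with a general semicontinuity theorem for convex functionals of measures \cite[Section 2.6]{AFP}; the work is then in the proofs of those two results. The argument below needs neither of them, nor Lusin's theorem, Jensen's inequality or a subdivision.

By a {\em cone\,} we mean a nonempty subset of $\R^n$, not necessarily convex, that is closed under multiplication by nonnegative numbers. Call a pair $(A,B)$ of closed cones {\em admissible\,} for $K\in\cK$ if
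\begin{equation}\label{adm}
x\cdot y<1\quad\text{for all } x\in K\cap A \text{ and } y\in K^*\cap B.
\end{equation}
For $s>0$, define
$$
W_s(K)=\sup\big\{s\,|K\cap A|+|K^*\cap B| : (A,B)\text{ is admissible for }K\big\},
$$
and write $t_+=\max\{t,0\}$.

\begin{theorem}\label{formula}
For $K\in\cK$ and $s>0$,
$$
\frac1n\int_{\bd K}\big(s-\ko(K,x)\big)_+\,d\mu_K(x)=W_s(K)-|K^*|.
$$
\end{theorem}

\noindent
No curvature appears on the right. Since \eqref{adm} is a strict inequality on a compact set, it survives small changes of $K$, and so $W_s$ is lower semicontinuous. Since $\psi$ is a superposition of the functions $t\mapsto(s-t)_+$, so is $\Omega_\psi$.

Several ideas in this argument are borrowed. Obtaining semicontinuity from an extremal formula is Lutwak's idea \cite{Lutwak91,Lutwak96}. For $L_p$~affine surface areas with $p>0$, formulas of his type, with an infimum over star bodies or functions, were identified with the curvature integrals in \cite{DH,Hug96,Zhao}. Superposition of the functions $(s-t)_+$ is a standard device for $f$-divergences \cite{OV,LV,SV}. Theorem~\ref{formula} is a two-sided form of the Hahn decomposition, of the same shape as the duality in K\H onig's matching theorem and in Strassen's theorem on marginals \cite{Strassen}; these theorems are not used. The valuation property is proved by a radial version of Sch\"utt's argument \cite{Schuett}. The contribution of this note is the description of affine surface areas by pairs of cones and the resulting proofs.

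The definition of $W_s$ treats $K$ and $K^*$ alike, and this gives a further simplification. Let $\concave$ consist of the concave functions $\phi:(0,\infty)\to(0,\infty)$ with $\phi(t)\to0$ as $t\to0$ and $\phi(t)/t\to0$ as $t\to\infty$. Put $\phi(0)=0$, define $\Omega_\phi$ as in \eqref{def}, and let $\phi_*\in\concave$ be given by $\phi_*(t)=t\,\phi(1/t)$.

\begin{theorem}[\cite{LR,Ludwig10}]\label{conc}
For every $\phi\in\concave$, the functional $\Omega_\phi$ is a finite, upper semicontinuous, $\sln$ invariant valuation on $\cK$ that vanishes on polytopes. Moreover, $\Omega_\phi(K^*)=\Omega_{\phi_*}(K)$ for all $K\in\cK$.
\end{theorem}

\noindent
In \cite{Ludwig10}, the last identity is deduced from the classification theorem of Ludwig and Reitzner \cite{LR}; for power functions it is due to Hug \cite{Hug96b}. Here it comes from exchanging the two cones.

Finally, the two trivial pairs of cones recover Theorems 3 and 8 of \cite{Ludwig10}. As there, the essential ingredient is the Blaschke-Santal\'o inequality.

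\begin{theorem}[Ludwig]\label{iso}
Suppose that $K\in\cK$ has centroid $0$, and let $B_K$ be the centered ball of the same volume. For $\psi\in\convex$ and $\phi\in\concave$,
$$
\Omega_\psi(K)\ge\Omega_\psi(B_K)\quad\text{and}\quad\Omega_\phi(K)\le\Omega_\phi(B_K).
$$
Equality in the first inequality characterizes ellipsoids. So does equality in the second if $\phi$ is strictly increasing.
\end{theorem}

\section{Tools}

The facts in this section are classical, and each concerns a single fixed body $K\in\cK$. Let $h_K$ and $\rho_K$ be its support function and radial function, so that $\rho_{K^*}=1/h_K$. For $\omega\subset\R^n$, let $\cone\omega=\{0\}\cup\{tx: t>0,\ x\in\omega\}$. This cone is closed if $\omega$ is compact and $0\notin\omega$. The measure $\mu_K$ is the image of the measure $\rho_K^n\,d\cH$ on $\sn$ under $v\mapsto\rho_K(v)\,v$. Equivalently,
\begin{equation}\label{conemeasure}
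\mu_K(\omega)=n\,|K\cap\cone\omega|
\end{equation}
for Borel sets $\omega\subset\bd K$.

By Aleksandrov's differentiability theorem (see \cite[Section 2.6]{Schneider} or \cite[Section 2]{SW}), there is a Borel set $R_K\subset\bd K$ of full measure such that each of its points has a unique outer unit normal and $u_K:R_K\to\sn$ is differentiable, relative to $R_K$, at each of its points. The Jacobian of $u_K$ is the Gaussian curvature $\kappa(K,\cdot)$, which is finite on $R_K$. In particular, $u_K$ is continuous on $R_K$.

For compact $\omega\subset R_K$ and continuous $g:\sn\to[0,\infty)$, we have the change of variables (compare \cite{Hug96})
\begin{equation}\label{area}
\int_\omega g(u_K(x))\,\kappa(K,x)\,d\cH(x)=\int_{u_K(\omega)}g(v)\,d\cH(v).
\end{equation}
Indeed, $u_K$ is Lipschitz on each of the relatively closed sets
$$
\{x\in R_K: |u_K(x')-u_K(x)|\le k\,|x'-x|\text{ for all }x'\in R_K\},\qquad k=1,2,\dots,
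$$
and these increase to $R_K$. So the area formula for Lipschitz maps \cite[3.2.22]{Federer} gives \eqref{area} with each $v$ counted as often as it is attained on $\omega$. Almost every $v$ is attained at most once, because $h_K$ is differentiable almost everywhere and $v$ is then a normal at the single point $\nabla h_K(v)$.

Take $g=h_K^{-n}=\rho_{K^*}^n$ in \eqref{area}. Since $h_K(u_K(x))=x\cdot u_K(x)$, polar coordinates give
\begin{equation}\label{polarcone}
\int_\omega\ko(K,x)\,d\mu_K(x)=n\,|K^*\cap\cone u_K(\omega)|
\end{equation}
for compact $\omega\subset R_K$.

\section{Proof of Theorem \ref{formula}}

Points $x\in K$ and $y\in K^*$ satisfy $x\cdot y\le1$, with equality exactly when $x\in\bd K$ and $y=v/h_K(v)$ for an outer unit normal $v$ at $x$. Hence a pair $(A,B)$ of closed cones is admissible if and only if no point of $A\cap\bd K$ has an outer unit normal in $B$.

For compact $\omega\subset R_K$, set
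$$
w(\omega)=s\,|K\cap\cone\omega|+|K^*\setminus\cone u_K(\omega)|.
$$
By \eqref{conemeasure} and \eqref{polarcone},
$$
w(\omega)-|K^*|=\frac1n\int_\omega\big(s-\ko(K,x)\big)\,d\mu_K(x).
$$
The supremum of the right side over $\omega$ is the left side in Theorem \ref{formula}, as one sees by exhausting $\{x\in R_K:\ko(K,x)<s\}$ in measure by compact sets. It remains to check that $\sup_\omega w(\omega)=W_s(K)$.

Let $(A,B)$ be admissible. If $\omega\subset A\cap R_K$ is compact, then $u_K(\omega)$ misses $B$, and therefore
$$
w(\omega)\ge s\,|K\cap\cone\omega|+|K^*\cap B|.
$$
As $\omega$ exhausts $A\cap R_K$ in measure, $|K\cap\cone\omega|$ tends to $|K\cap A|$ by \eqref{conemeasure}. Thus $\sup_\omega w(\omega)\ge W_s(K)$.

Conversely, let $\omega\subset R_K$ be compact. Its points have unique normals, so $(\cone\omega,\cone\beta)$ is admissible for every compact $\beta\subset\sn\setminus u_K(\omega)$. Letting $\beta$ exhaust the open set $\sn\setminus u_K(\omega)$ gives $W_s(K)\ge w(\omega)$. \qed

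\section{Proof of Theorem \ref{main} and Corollary \ref{star}}\label{proofmain}

The function $\psi$ is decreasing, and its right derivative $\psi'$ increases to $0$. Let $m$ be the measure on $(0,\infty)$ with $m((r,\infty))=-\psi'(r)$ for $r>0$. Then
$$
\psi(t)=\int_t^\infty m((r,\infty))\,dr=\int_0^\infty(s-t)_+\,dm(s)
$$
for $t>0$, and by monotone convergence also for $t=0$. Tonelli's theorem and Theorem~\ref{formula} give
\begin{equation}\label{rep}
\Omega_\psi(K)=n\int_0^\infty\big(W_s(K)-|K^*|\big)\,dm(s),
\end{equation}
with a nonnegative integrand.

To prove lower semicontinuity, let $K_j\to K$ in $\cK$. There are numbers $\lambda_j\to1$ with
$$
\lambda_j^{-1}K\subset K_j\subset\lambda_jK,\qquad\text{and hence}\qquad \lambda_j^{-1}K^*\subset K_j^*\subset\lambda_jK^*.
$$
Let $(A,B)$ be admissible for $K$. By compactness, the products in \eqref{adm} have a maximum $c<1$. The corresponding products for $K_j$ are at most $\lambda_j^2\,c$. So for large $j$ the same pair is admissible for $K_j$, and
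$$
W_s(K_j)\ge\lambda_j^{-n}\big(s\,|K\cap A|+|K^*\cap B|\big).
$$
Therefore $\liminf_{j\to\infty}W_s(K_j)\ge W_s(K)$. Since $|K_j^*|\to|K^*|$, Fatou's lemma applied to \eqref{rep} yields $\liminf_{j\to\infty}\Omega_\psi(K_j)\ge\Omega_\psi(K)$.

For $T\in\sln$, we have $(TK)^*=T^{-t}K^*$, so $(A,B)$ is admissible for $K$ if and only if $(TA,T^{-t}B)$ is admissible for $TK$. Volumes are unchanged. Thus $W_s$ is $\sln$ invariant, and by \eqref{rep} so is $\Omega_\psi$. The integrand in \eqref{def} is positive almost everywhere, and for a polytope it is infinite almost everywhere. This gives the assertions on the values of $\Omega_\psi$.

For the valuation property, write
$$
\Omega_\psi(K)=\int_{\sn}F_K\,d\cH,\qquad F_K(v)=\rho_K(v)^n\,\psi\big(\ko(K,\rho_K(v)\,v)\big).
$$
If $K,M\in\cK$ and $K\subset M$, then $F_K=F_M$ almost everywhere on $\{\rho_K=\rho_M\}$. Indeed, at a point of $R_K\cap R_M$ the supporting hyperplane of $M$ supports $K$, so $u_K=u_M$ on this set. By \eqref{area} with $g=1$, the two Gaussian curvatures have the same finite integral over each of its compact subsets, and hence they agree almost everywhere on it. Now let $K,L,K\cup L\in\cK$. The radial functions of $K\cap L$ and $K\cup L$ are the minimum and the maximum of $\rho_K$ and $\rho_L$. So almost everywhere on $\{\rho_K\le\rho_L\}$ we have $F_{K\cap L}=F_K$ and $F_{K\cup L}=F_L$, and on the complement $K$ and $L$ change roles. Hence
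$$
F_{K\cup L}+F_{K\cap L}=F_K+F_L
$$
almost everywhere, and integration finishes the proof of Theorem \ref{main}.

Polarity is continuous on $\cK$, maps polytopes to polytopes, and turns $T$ into $T^{-t}$. It also interchanges $K\cup L$ and $K\cap L$ with $K^*\cap L^*$ and $K^*\cup L^*$ when $K\cup L$ is convex \cite[Section 1.6]{Schneider}. Corollary \ref{star} follows. \qed

\section{Proof of Theorems \ref{conc} and \ref{iso}}

The right derivative $\phi'$ decreases to $0$. If $\tilde m$ is the measure on $(0,\infty)$ with $\tilde m((r,\infty))=\phi'(r)$, then $\phi(t)=\int_0^\infty\min\{s,t\}\,d\tilde m(s)$ for $t\ge0$. Consequently
\begin{equation}\label{rep2}
\Omega_\phi(K)=\int_0^\infty M_s(K)\,d\tilde m(s),
\end{equation}
where, by $\min\{s,t\}=s-(s-t)_+$ and Theorem \ref{formula},
$$
M_s(K):=\int_{\bd K}\min\{s,\ko(K,x)\}\,d\mu_K(x)=n\big(s\,|K|+|K^*|-W_s(K)\big).
$$
By Section \ref{proofmain}, $M_s$ is upper semicontinuous and $\sln$ invariant. The admissible pairs $(\R^n,\{0\})$ and $(\{0\},\R^n)$ show that $W_s(K)\ge\max\{s\,|K|,|K^*|\}$. Inserting this in \eqref{rep} and \eqref{rep2}, we get
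\begin{equation}\label{bounds}
\Omega_\psi(K)\ge n\,|K|\,\psi\Big(\frac{|K^*|}{|K|}\Big),\qquad
\Omega_\phi(K)\le n\,|K|\,\phi\Big(\frac{|K^*|}{|K|}\Big).
\end{equation}
In particular, $\Omega_\phi$ is finite. Along a convergent sequence, $M_s(K_j)$ is at most a constant times $\min\{s,1\}$, whose $\tilde m$-integral is $\phi(1)$. So the reverse Fatou lemma shows that $\Omega_\phi$ is upper semicontinuous. It is $\sln$ invariant by \eqref{rep2} and vanishes on polytopes because $\phi(0)=0$. The proof of the valuation property in Section \ref{proofmain} applies unchanged.

A pair $(A,B)$ is admissible for $K$ if and only if $(B,A)$ is admissible for $K^*$. Hence $W_s(K^*)=s\,W_{1/s}(K)$, and
$$
M_s(K^*)=s\,M_{1/s}(K)=\int_{\bd K}\min\{1,s\,\ko(K,x)\}\,d\mu_K(x).
$$
Since $\phi_*(t)=\int_0^\infty\min\{1,st\}\,d\tilde m(s)$, integration with respect to $\tilde m$ gives $\Omega_\phi(K^*)=\Omega_{\phi_*}(K)$. This proves Theorem \ref{conc}.

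If $K$ has centroid $0$, the Blaschke-Santal\'o inequality \cite[Section 10.5]{Schneider} states that $|K^*|\le|B_K^*|$, with equality only for ellipsoids. For $B_K$, the function $\ko$ has the constant value $|B_K^*|/|B_K|$, so both bounds in \eqref{bounds} are attained. The inequalities of Theorem \ref{iso} now follow from \eqref{bounds}, since $\psi$ is strictly decreasing and $\phi$ is nondecreasing. Under the stated assumptions, equality forces $|K^*|=|B_K^*|$, so that $K$ is an ellipsoid. Centered ellipsoids give equality by $\sln$ invariance. \qed

\section{Open problems}

By the classification in \cite{LR} and by \eqref{rep2}, every real-valued, upper semicontinuous, $\sln$ invariant valuation on $\cK$ that vanishes on polytopes is a superposition of the functionals $M_s$. It would be interesting to know whether their description by pairs of cones leads to a shorter proof of this classification. One may also ask whether it helps with the classification of lower semicontinuous valuations conjectured in \cite[Section 6]{Ludwig10}. Neither question is addressed by the arguments above.

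\end{document}
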